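\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Th}{\Theta}
\newcommand{\Tay}{\mathcal{T}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\dv}{\operatorname{div}}

\title{The Magnetostrophic Limit of Randomly Forced MHD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study statistically stationary states of three-dimensional rotating magnetohydrodynamics in a plane layer, heated by white noise on finitely many modes, when the Rossby number $\eps$, the magnetic Reynolds number $\delta$ and the viscosity $\nu$ all tend to zero. For fixed $\nu$ the limit is known, and it does not depend on the relative rates. In the inviscid limit it does. If $\eps\le\nu^a$ with $a>4/3$ and $\delta/\nu\to\lambda<\infty$, then all stationary Leray solutions converge to a single state determined by $\lambda$. This state is given by the unique invariant measure of the inviscid magneto-geostrophic equation with an added geostrophic flow of Malkus--Proctor type. The limit states are mutually singular, the model of Moffatt and Loper is the case $\lambda=0$, and the conditions $\eps/\nu\to0$, $\delta/\nu\to\lambda$ are necessary for the convergence. Each limit state violates Taylor's constraint almost surely. The constraint is recovered on time average when $\delta\gg\nu^{2/5}$ and inertia is sufficiently weak.
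\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The fluid core of the Earth is thought to be near magnetostrophic balance, in which the Coriolis, Lorentz and buoyancy forces are comparable and inertia and viscosity are much weaker. Moffatt and Loper \cite{ML,Mo} modelled small-scale turbulence in the core by discarding inertia, viscosity and the magnetic nonlinearities, which leaves one equation for the temperature. A model of turbulence should be judged by its statistics. One therefore asks whether the stationary statistics of the full equations approach those of the model as the discarded terms vanish.

F\"oldes, Friedlander, Glatt-Holtz and Richards \cite{FFGR} answered this question with the viscosity held fixed, and they named small viscosity as a further singular limit. Here the viscosity vanishes together with the other two parameters. We find a one-parameter family of limits, and the Moffatt--Loper model is only its endpoint.

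\subsection*{The Equations and Their Limits}

We consider the system of \cite{FFGR} with vertical rotation and a horizontal applied field:
\begin{align}
\eps(\partial_tU+U\cdot\nabla U)+e_3\times U&=-\nabla p+\partial_2B+\delta B\cdot\nabla B+\Th e_3+\nu\Delta U,\label{eq:U}\\
\delta(\partial_tB+U\cdot\nabla B-B\cdot\nabla U)&=\partial_2U+\Delta B,\qquad \dv U=\dv B=0,\label{eq:B}\\
d\Th+U\cdot\nabla\Th\,dt&=\kappa\Delta\Th\,dt+\sigma\,dW.\label{eq:T}
\end{align}
The unknowns are the velocity $U$, the induced field $B$ and the temperature $\Th$. The diffusivity $\kappa>0$ is arbitrary and fixed. The fields have zero mean on $\TT^3=(\RR/2\pi\ZZ)^3$, and
\begin{equation}\label{eq:sym}
\Th,\ U_3,\ B_3\ \text{ are odd in }x_3,\qquad U_1,\ U_2,\ B_1,\ B_2\ \text{ are even in }x_3.
\end{equation}
The equations preserve this class. It describes the layer $0<x_3<\pi$ with stress-free, perfectly conducting, isothermal walls. Some restriction of this kind is needed, because a temperature depending on $x_1$ alone would drive a vertical flow of size $1/\nu$.

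The noise is $\sigma\,dW=\sum_{j=1}^d\sigma_j\,dW^j$, with independent Brownian motions $W^j$. Each $\sigma_j$ is a nonzero multiple of a function $\cos(k_1x_1+k_2x_2)\sin nx_3$ or $\sin(k_1x_1+k_2x_2)\sin nx_3$. We assume throughout that the forced modes include the seven functions
\begin{equation}\label{eq:modes}
f\sin x_3,\qquad f\in\{1,\ \cos x_1,\ \sin x_1,\ \cos2x_1,\ \sin2x_1,\ \cos x_2,\ \sin x_2\}.
\end{equation}

For $\eps=\delta=0$, equations \eqref{eq:U}--\eqref{eq:B} are linear and are solved by $U=M^\nu\Th$, $B=N^\nu\Th$. Here $N^\nu=(-\Delta)^{-1}\partial_2M^\nu$, and for $k_3\ne0$ the symbol of $M^\nu$ is
\begin{equation}\label{eq:M}
M^\nu(k)=\frac1D\Big(-k_3(Ak_1+k_2|k|^2),\ k_3(k_1|k|^2-Ak_2),\ A(k_1^2+k_2^2)\Big),
\end{equation}
with $A=k_2^2+\nu|k|^4$ and $D=k_3^2|k|^2+A^2$. For $\nu>0$ this operator gains two derivatives. The inviscid operator $M=M^0$ loses one. We also write $N=N^0$.

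At $\nu=0$ the linear system does not determine the velocity: one may add any geostrophic flow $g(x_1)e_2$. Let $\overline f$ be the average of $f$ over $x_2,x_3$, and let
\[
\Tay(B)=\partial_1\overline{B_1B_2}.
\]
Averaging the second component of \eqref{eq:U}, and using $\overline{U_1}=0$, gives the exact balance
\begin{equation}\label{eq:zonal}
\eps\big(\partial_t\overline{U_2}+\Tay(U)\big)-\nu\partial_1^2\overline{U_2}=\delta\,\Tay(B).
\end{equation}
Every term here carries a small parameter. The identity $\Tay(B)=0$ is the form that Taylor's constraint \cite{Ta} takes for these flows. If instead the magnetic stress is balanced by viscosity, with $\delta/\nu\to\lambda$, we are led to
\begin{equation}\label{eq:lim}
d\theta+v_\lambda(\theta)\cdot\nabla\theta\,dt=\kappa\Delta\theta\,dt+\sigma\,dW,\qquad v_\lambda(\theta)=M\theta+\lambda G(\theta)e_2,
\end{equation}
where $G(\theta)$ is the mean-free function of $x_1$ with $-\partial_1^2G(\theta)=\Tay(N\theta)$. For $\lambda=0$ this is the inviscid magneto-geostrophic equation of Moffatt and Loper. For $\lambda>0$ the nonlinearity is cubic. The three fields associated with $\theta$ are
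\[
L_\lambda\theta=\big(v_\lambda(\theta),\,N\theta,\,\theta\big).
\]

\subsection*{Summary of Main Results}

The precise statements appear in Sections \ref{sec:markov} and \ref{sec:conv}.
\begin{itemize}
\item[(i)] For every $\lambda\ge0$, equation \eqref{eq:lim} has a unique invariant measure $\mu_\lambda$, which attracts the laws of all solutions. The image measures $L_\lambda\mu_\lambda$ are mutually singular, and Taylor's constraint fails almost surely under each of them (Theorem \ref{thm:erg}).
\item[(ii)] Suppose that
\begin{equation}\label{eq:H}
\nu_n\to0,\qquad \eps_n\le\nu_n^a\ \text{ for a fixed }a>\tfrac43,\qquad \delta_n/\nu_n\to\lambda\in[0,\infty).
\end{equation}
Then any stationary Leray solutions of \eqref{eq:U}--\eqref{eq:T} converge in law to $L_\lambda\theta$, where $\theta$ is the stationary solution of \eqref{eq:lim}. In particular their one-time laws converge weakly on $L^2\times H^1\times H^1$ to $L_\lambda\mu_\lambda$ (Theorem \ref{thm:main}).
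\item[(iii)] Conversely, convergence to this process forces $\eps_n/\nu_n\to0$ and $\delta_n/\nu_n\to\lambda$ (Theorem \ref{thm:nec}). So when $\eps\le\nu^a$, the Moffatt--Loper model gives the correct statistics \emph{if and only if} $\delta/\nu\to0$.
\item[(iv)] For all values of the parameters, time averages of $\Tay(B)$ are of size at most $(\nu^{2/5}+\eps\nu^{-6/5})/\delta$ in a negative norm (Theorem \ref{thm:taylor}). This applies in particular with $\delta$ fixed.
\end{itemize}

The physical idea behind \eqref{eq:lim} is due to Malkus and Proctor \cite{MP75}: friction limits the geostrophic flow while the magnetic stress is weak, and Taylor's constraint takes over when it is strong. For a layer with a horizontal field, see the weakly nonlinear analyses \cite{RS,So}. With stress-free walls, bulk viscosity takes the place of Ekman friction. For a vertical field, Calkins, Oliver, Chesney and Julien \cite{COCJ} have recently shown by formal expansions and simulations that viscosity survives in the equation for the geostrophic flow. Results (ii) and (iii) justify a reduction of this type for weak solutions, at arbitrary amplitude and at statistical equilibrium.

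On the rigorous side, Friedlander and Vicol \cite{FV} proved global regularity for the deterministic inviscid magneto-geostrophic equation. Friedlander and Suen \cite{FS} treated the limit $\nu\to0$, including attractors, after setting $\eps=\delta=0$. The model with $\eps=\nu=0$ and $\delta>0$ is studied in \cite{GG,AG}. We know of no earlier convergence theorem for stationary states in the triple limit.

The estimates of \cite{FFGR} degenerate as $\nu\to0$, and the proof proceeds differently. We compare $(U,B)$ with the linear response to the \emph{same} temperature $\Th$, so that no stability estimate for the temperature equation is needed. The relative energy inequality is divided by $\nu$. All its error terms then vanish except the work of the magnetic stress. That term identifies the geostrophic flow and also gives strong convergence to it.

It remains to show that \eqref{eq:lim} has only one stationary solution. The criterion of Hairer and Mattingly \cite{HM06,HM11} used in \cite{FFGR} needs moments of the linearized flow, which we do not have for a drift of order one. We use a coupling that needs only moments of its logarithm. It combines their approximate control of the linearization with a transformation of the noise of the kind used by Kuksin, Nersesyan and Shirikyan \cite{KNS} for bounded forces. The logarithmic moments come from a polynomial smoothing estimate. This exploits the anisotropy of $M$, described in \cite{FRV}: the large components of the velocity multiply small wave numbers.

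Some questions are left open. We do not treat the range between the sufficient condition $\eps\le\nu^a$ and the necessary condition $\eps=o(\nu)$. We obtain no rate of convergence. When $\delta/\nu\to\infty$ we constrain the possible limits but do not identify them.

\subsection*{Organization of the Paper}

Section \ref{sec:prelim} fixes the notions of solution and collects bounds on $M^\nu$. Section \ref{sec:finite} shows that the temperature asymptotically determines the other two fields. Section \ref{sec:markov} proves (i), and Section \ref{sec:conv} proves (ii)--(iv). The moment and smoothing bounds are in the appendix.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|_p$ for the norm of $L^p(\TT^3)$, $\|\cdot\|=\|\cdot\|_2$, and $\langle\cdot,\cdot\rangle$ for the $L^2$ product. In a symbol such as $L^2H^1$, the first space refers to time. Let $\Lambda=(-\Delta)^{1/2}$, and let $P$ be the Leray projector. Constants never depend on $\eps$, $\delta$ or $\nu$, and we take $\nu\le1$.

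\begin{Def}\label{def:stat}
A \emph{stationary Leray solution} is a stationary process $(U,B,\Th)$ satisfying \eqref{eq:sym}, adapted to a filtration for which $W$ is a Wiener process, with the following properties.
\begin{itemize}
\item[(a)] Almost surely $(U,B)$ is weakly continuous in $L^2$ and lies in $L^2_{loc}H^1$, the temperature lies in $C([0,\infty);L^2)\cap L^2_{loc}H^1\cap L^\infty_{loc}L^3$, and \eqref{eq:U}--\eqref{eq:T} hold weakly.
\item[(b)] $\E\big(\|U(0)\|^2+\|B(0)\|^2+\|\Th(0)\|_q^q\big)<\infty$ for every $q<\infty$.
\item[(c)] Almost surely, in the sense of distributions in time,
\begin{equation}\label{eq:leray}
\tfrac12\tfrac{d}{dt}\big(\eps\|U\|^2+\delta\|B\|^2\big)+\nu\|\nabla U\|^2+\|\nabla B\|^2\le\langle\Th,U_3\rangle.
\end{equation}
\end{itemize}
\end{Def}

No uniformity in the parameters is assumed in (b). Such solutions exist for all $\eps,\delta,\nu>0$ by the construction of \cite[Proposition 2.1]{FFGR}, which follows \cite{FG,FGRW}. It takes limits of invariant measures for Galerkin truncations in $(U,B)$. These truncations preserve \eqref{eq:sym}, and (b) and (c) pass to the limit by lower semicontinuity. Uniqueness is not known, and our results apply to every such solution.

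\begin{Lem}\label{lem:mult}
Let $1<p<\infty$. On functions with no Fourier modes in $\{k_3=0\}$, the following operators are bounded in $L^p$, uniformly in $\nu\in[0,1]$:
\begin{gather}
\Lambda^{-1}M^\nu,\qquad \nu^{1/3}M^\nu,\qquad \Lambda^{1/2}N^\nu,\label{eq:m1}\\
\Lambda^{-1/2}M_1,\qquad \Lambda^{-3/2}\partial_2M,\qquad \Lambda^{-1}\partial_3M.\label{eq:m2}
\end{gather}
\end{Lem}

\begin{proof}
For $|k_3|\ge1/2$ we have $D^{1/2}\gtrsim|k_3||k|+k_2^2+\nu|k|^4$, and hence
\[
D^{1/2}\gtrsim|k_3||k|,\qquad D^{1/2}\gtrsim|k_2||k|^{1/2},\qquad D^{1/2}\gtrsim\nu^{1/3}|k|^2.
\]
Expand the numerators in \eqref{eq:M}. Each term of $M^\nu(k)$ is $O(|k|^2D^{-1/2})$, and each term of $M_1(k)$ is $O(|k_2||k|D^{-1/2})$. So each of the six symbols is a finite sum of uniformly bounded terms $c\,k^\beta|k|^s/D$. Since $D$ is a polynomial in the $k_j^2$ with nonnegative coefficients, $|k^\alpha\partial^\alpha D|\le C_\alpha D$. Thus $k^\alpha\partial^\alpha$ of each term is bounded too. After a smooth cutoff to $|k_3|\ge1/2$, the Marcinkiewicz multiplier theorem and transference to the torus \cite{Gr} apply.
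\end{proof}

In particular $\|G(\theta)\|_\infty\lesssim\|\theta\|^2$ and $\|\nabla G(\theta)\|\lesssim\|\theta\|_4^2$. We write $G(\theta,\theta')$ for the symmetric bilinear form with $G(\theta,\theta)=G(\theta)$.

The phase space for \eqref{eq:lim} is $X=\{\theta\in H^3:\theta\text{ is odd in }x_3\}$. Let $\mathcal C$ be the space of continuous paths $\omega:[0,1]\to\RR^d$ with $\omega(0)=0$. Let $\mathbb W$ be Wiener measure on $\mathcal C$, and $\mathcal H$ its Cameron--Martin space. Put $\Psi(\theta)=-v_\lambda(\theta)\cdot\nabla\theta$.

\begin{Prop}\label{prop:wp}
\begin{itemize}
\item[(i)] Let $\mathcal O\subset X\times\mathcal C$ be the set of $(x,\omega)$ for which \eqref{eq:lim}, with $\theta(0)=x$ and $W=\omega$, has a mild solution in $C([0,1];X)$. This solution is unique, $\mathcal O$ is open, the map $S(x,\omega)=\theta(1)$ is $C^1$, and $D_xS$ is compact. With $Y(x,\omega)=C(1+\sup_{[0,1]}\|\theta\|_X)^4$,
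\begin{equation}\label{eq:lip}
\|z\|_X\le e^{-Y}\ \Longrightarrow\ (x+z,\omega)\in\mathcal O,\quad\|S(x+z,\omega)-S(x,\omega)\|_X\le e^Y\|z\|_X.
\end{equation}
\item[(ii)] For every $x\in X$ the solution is almost surely global, and smooth in space for $t>0$. The same holds without noise. The solutions define a Feller semigroup $P_t$ on $X$, which has an invariant measure.
\item[(iii)] For every $p\ge1$ there is $C_p$, independent of $x$, such that almost surely
\begin{equation}\label{eq:ces}
\limsup_{n\to\infty}\frac1n\sum_{k=1}^n\sup_{[k,k+1]}\|\theta\|_{H^4}^p\le C_p.
\end{equation}
\end{itemize}
\end{Prop}

\begin{proof}
The map $\Psi:X\to H^2$ is a continuous cubic polynomial, so (i) is standard semilinear parabolic theory \cite{He}. The operator $D_xS$ is compact because it maps $X$ boundedly into $H^{7/2}$. Near the trajectory $\Psi$ has Lipschitz constant $C(1+\sup\|\theta\|_X)^2$. Gr\"onwall's inequality with kernel $t^{-1/2}$ and a continuity argument give \eqref{eq:lip}.

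Lemma \ref{lem:mom} bounds the $L^\infty L^{100}\cap L^2H^1$ norm up to the explosion time, and Lemma \ref{lem:smooth} then excludes explosion. The Feller property follows from (i). The two lemmas also give $\sup_{t\ge2}\E\|\theta(t)\|_{H^4}<\infty$, so the Krylov--Bogolyubov argument applies.

For (iii), let $\Phi_k$ be the quantity $\Phi$ of Lemma \ref{lem:smooth} for the interval $[k,k+1]$. Then $\sup_{[k,k+1]}\|\theta\|^p_{H^4}\le C(\Phi_{k-1}^r+\Phi_k^r)$ for some $r\ge100$. With $y_k=\|\theta(k)\|_{100}^r$, Lemma \ref{lem:mom} gives
\[
\E(y_{k+1}|\mathcal F_k)\le e^{-c}y_k+C,\qquad\E(\Phi_k^r|\mathcal F_k)\le C(1+y_k).
\]
All these variables have bounded second moments. The strong law for martingales therefore bounds the Ces\`aro means of $y_k$, and then those of $\Phi_k^r$.
\end{proof}

\section{Finite Time Analysis of the Velocity and Magnetic Fields}\label{sec:finite}

In this section we show that the constitutive law of \eqref{eq:lim} holds asymptotically along every stationary solution. We omit the index $n$ when no confusion can result.

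\begin{Thm}\label{thm:slave}
Assume \eqref{eq:H}, and let $(U,B,\Th)$ be stationary Leray solutions with parameters $(\eps_n,\delta_n,\nu_n)$. For every $T>0$,
\begin{equation}\label{eq:slave}
\int_0^T\Big(\|U-M^\nu\Th-\lambda G(\Th)e_2\|_{H^1}^2+\|B-N^\nu\Th\|_{H^1}^2\Big)dt\to0\quad\text{in probability}.
\end{equation}
\end{Thm}

\begin{Rmk}
The operator $M^\nu$ has norm of order $\nu^{-1/3}$. The hypothesis on $\eps$ therefore says that the Reynolds number $\eps\|M^\nu\Th\|_3/\nu$ is small for every bounded temperature.
\end{Rmk}

Differentiating $N^\nu\Th$ in time would produce an It\^o correction of order $\delta$, the same order as the viscous dissipation. We avoid it by solving exactly for the response to the rough part of $\Th$. Let
\[
Z(t)=\int_0^te^{\kappa(t-s)\Delta}\sigma\,dW(s),\qquad\mathcal A=-\nu\Delta+P(e_3\times\cdot\,),
\]
and let $(\Xi,\Gamma)$ solve, with zero initial data,
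\begin{equation}\label{eq:resp}
\eps\partial_t\Xi+\mathcal A\Xi-\partial_2\Gamma=P(Ze_3),\qquad\delta\partial_t\Gamma-\Delta\Gamma-\partial_2\Xi=0.
\end{equation}
These processes involve only the forced wave vectors. We prove the next lemma at the end of the section.

\begin{Lem}\label{lem:resp}
Under \eqref{eq:H}, the variable $\varrho=\sup_{[0,T]}\big(\|\Xi-M^\nu Z\|_{H^2}+\|\Gamma-N^\nu Z\|_{H^2}\big)$ satisfies $\E\varrho\to0$.
\end{Lem}

\begin{proof}[Proof of Theorem \ref{thm:slave}]
\emph{Step 1: reduction to sample paths.} Fix an even $q\ge100$ such that
\[
s:=\frac{q}{3(q-2)}<a-1.
\]
Note that $1/3<s<1/2$. On the time interval $(0,T)$ define
\[
R=\|\Th\|_{L^\infty L^q}+\|\Th\|_{L^2H^1}+\|Z\|_{C^{1/4}H^2}+\nu\|(U,B)\|_{L^2H^1}+\frac{\varrho}{\E\varrho+1/n}.
\]
By Lemmas \ref{lem:mom} and \ref{lem:diss}, $\E R\le C$. We claim that along any sequence of sample paths with $R$ bounded, the integrand in \eqref{eq:slave} tends to zero in $L^1_{loc}(0,T)$. This gives convergence in probability on compact subintervals of $(0,T)$. Since $T$ is arbitrary, stationarity then gives \eqref{eq:slave}. We now fix such a sequence of paths, and allow constants to depend on the bound for $R$. Along it, $\varrho\to0$.

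\emph{Step 2: relative energy.} The function $\vartheta=\Th-Z$ satisfies
\begin{equation}\label{eq:vt}
\partial_t\vartheta=\kappa\Delta\vartheta-\dv(U\Th)\in L^2H^{-1}.
\end{equation}
Define
\[
u=M^\nu\vartheta+\Xi,\qquad b=N^\nu\vartheta+\Gamma,\qquad V=U-u,\qquad F=B-b.
\]
Then $u-M^\nu\Th$ and $b-N^\nu\Th$ tend to zero in $L^\infty H^2$, and
\[
\eps\partial_tu+\mathcal Au-\partial_2b=P(\Th e_3)+\eps M^\nu\partial_t\vartheta,\qquad
\delta\partial_tb-\Delta b-\partial_2u=\delta N^\nu\partial_t\vartheta.
\]
For fixed $\nu$ the pair $(u,b)$ lies in $H^1H^1\cap L^\infty H^2$, so it is an admissible test function in \eqref{eq:U}--\eqref{eq:B}. Combine the resulting identity with \eqref{eq:leray}, as in the usual proof of weak--strong uniqueness. For $\mathcal E=\frac12(\eps\|V\|^2+\delta\|F\|^2)$ this gives, in distributions,
\begin{equation}\label{eq:rel}
\begin{aligned}
\mathcal E'+\nu\|\nabla V\|^2+\|\nabla F\|^2\le{}&-\eps\langle M^\nu\partial_t\vartheta,V\rangle-\delta\langle N^\nu\partial_t\vartheta,F\rangle+\eps\langle U\cdot\nabla V,u\rangle\\
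&-\delta\langle B\cdot\nabla V,b\rangle+\delta\langle U\cdot\nabla F,b\rangle-\delta\langle B\cdot\nabla F,u\rangle.
\end{aligned}
\end{equation}
By \eqref{eq:m1},
\[
\|u\|_{L^2L^2}+\|b\|_{L^\infty L^q}+\|b\|_{L^2H^1}\lesssim1,\qquad\|u\|_{L^\infty L^q}+\|u\|_{L^2H^1}\lesssim\nu^{-1/3}.
\]
Interpolating between $L^2$ and $L^q$, with weights $\frac{q}{2(q-2)}$ and $\frac2{q-2}$ on $L^q$ respectively, we get
\begin{equation}\label{eq:int}
\|u\|^2_{L^4L^4}\lesssim\nu^{-s},\qquad\|u\Th\|_{L^2L^2}\lesssim\|u\|_{L^2L^{2q/(q-2)}}\lesssim\nu^{1/3-s}.
\end{equation}

Put $\YY^2=\|\nabla V\|^2+\nu^{-1}\|\nabla F\|^2$. By \eqref{eq:vt} and $\|V\Th\|\le\|V\|_6\|\Th\|_3$,
\[
\|\partial_t\vartheta\|_{H^{-1}}\lesssim\|\nabla\vartheta\|+\|u\Th\|+\YY.
\]
Divide \eqref{eq:rel} by $\nu$, and use $\eps/\nu\le\nu^{a-1}$, $\delta\lesssim\nu$ and $H^1\subset L^6$. The first two terms on the right are at most
\[
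C(\nu^{a-4/3}+\nu^{1/2})\big(\|\nabla\vartheta\|+\|u\Th\|+\YY\big)\YY.
\]
The third is at most $C\nu^{a-1}(\|u\|_4^2\YY+\|u\|_3\YY^2)$. In the last three, substitute $U=u+V$ and $B=b+F$. Apart from $-\frac\delta\nu\langle b\cdot\nabla V,b\rangle$, they are at most
\[
C\nu^{1/2}\|u\|_4\|b\|_4\,\YY+C\big(\nu^{1/2}\|b\|_3+\nu\|u\|_3\big)\YY^2.
\]
In view of \eqref{eq:int} and $a-1>s$, we conclude that
\begin{equation}\label{eq:rel2}
\nu^{-1}\mathcal E'+\YY^2\le-\frac\delta\nu\langle b\cdot\nabla V,b\rangle+f\YY+o(1)\YY^2,\qquad\|f\|_{L^2(0,T)}\to0.
\end{equation}

\emph{Step 3: the initial layer.} We have $\nu^{-1}\mathcal E\lesssim\nu^{1/3}\YY^2$, and the bound on $R$ gives $\int_0^T\YY^2\lesssim\nu^{-3}$. Let $\chi=\chi_0^{10}$ with $0\le\chi_0\in C_c^\infty(0,T)$, and put $I=\int\chi\YY^2dt$. By H\"older's inequality,
\[
\nu^{-1}\int|\chi'|\mathcal E\,dt\lesssim\nu^{1/3}I^{9/10}\Big(\int_0^T\YY^2dt\Big)^{1/10}\lesssim\nu^{1/30}I^{9/10}.
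\]
Test \eqref{eq:rel2} with $\chi$. The first term on the right contributes $O(I^{1/2})$. Hence $I$ is bounded, and
\begin{equation}\label{eq:sharp}
\int\chi\|\nabla V\|^2dt\le-\frac\delta\nu\int\chi\langle b\cdot\nabla V,b\rangle\,dt+o(1).
\end{equation}
So, locally in time, $V$ is bounded in $L^2H^1$, $F\to0$ in $L^2H^1$, and $U$ is bounded in $L^2L^2$.

\emph{Step 4: the geostrophic flow.} All convergences in this step are local in $(0,T)$. By \eqref{eq:vt}, $\partial_t\vartheta$ is bounded in $L^2W^{-1,3/2}$. The Aubin--Lions lemma and the bound on $Z$ show that any subsequence has a further subsequence along which $\Th\to\theta$ in $L^2L^2$ and $V\rightharpoonup V_\infty$ in $L^2H^1$. The $L^\infty L^q$ bounds then give $\Th\to\theta$ and $b\to N\theta$ in $L^4L^4$. Also $U\rightharpoonup M\theta+V_\infty$ and $B\to N\theta$ in $L^2L^2$.

In \eqref{eq:U}--\eqref{eq:B}, each term multiplied by $\eps$, $\delta$ or $\nu$ tends to zero in distributions. The pair $(M\theta,N\theta)$ solves the limiting linear system, so
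\[
P(e_3\times V_\infty)=0,\qquad\partial_2V_\infty=0.
\]
On vectors orthogonal to $k$, the symbol of $P(e_3\times\cdot\,)$ is $k_3|k|^{-2}k\times\cdot\,$. Thus $V_\infty$ depends only on $(t,x_1)$. Its first component vanishes by incompressibility and its third by \eqref{eq:sym}, so $V_\infty=g(t,x_1)e_2$. Now divide \eqref{eq:zonal} by $\nu$ and pass to the limit. Since $\eps/\nu\to0$ and $\overline{U_2}=\overline{V_2}$, we obtain $-\partial_1^2g=\lambda\Tay(N\theta)$. That is, $g=\lambda G(\theta)$.

Finally, the right side of \eqref{eq:sharp} converges to
\[
-\lambda\int\chi\langle N\theta\cdot\nabla V_\infty,N\theta\rangle\,dt=\int\chi\langle g,\lambda\Tay(N\theta)\rangle\,dt=\int\chi\|\nabla V_\infty\|^2dt.
\]
Hence $V\to V_\infty$ strongly in $L^2H^1$. Since $G(\Th)\to G(\theta)$ in $L^2H^1$ as well, the claim of Step 1 follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:resp}]
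Fix a forced wave vector $k$. On $k^\perp\subset\mathbb C^3$ the Coriolis operator is skew-adjoint, with eigenvalues $i\varpi$, where $\varpi=\pm k_3/|k|\ne0$. Along an eigenvector, \eqref{eq:resp} becomes
\[
\eps\xi'+(\nu|k|^2+i\varpi)\xi-ik_2\gamma=z,\qquad\delta\gamma'+|k|^2\gamma-ik_2\xi=0.
\]
Here $z(t)=\int_0^te^{-\kappa|k|^2(t-s)}dw$, and $w$ is a fixed linear combination of the $W^j$. This system is stable. Its transfer functions from $z$ to $\xi$ and $\gamma$ are
\[
H(\tau)=\frac1{i\eps\tau+\nu|k|^2+i\varpi+\zeta(\tau)},\qquad\widetilde H(\tau)=\frac{ik_2H(\tau)}{|k|^2+i\delta\tau},\qquad\text{where }\zeta(\tau)=\frac{k_2^2}{|k|^2+i\delta\tau}.
\]
The corresponding component of $\Xi-M^\nu Z$ is $y=\xi-H(0)z$. It is a stochastic convolution whose kernel has Fourier transform $(H(\tau)-H(0))/(\kappa|k|^2+i\tau)$. Plancherel's theorem gives
\[
\E|y(t)-y(s)|^2\lesssim|t-s|^{1/4}J,\qquad J=\int_\RR\frac{|H(\tau)-H(0)|^2}{(1+\tau^2)^{7/8}}\,d\tau.
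\]
As $y$ is Gaussian and $y(0)=0$, Kolmogorov's criterion yields $\E\sup_{[0,T]}|y|\lesssim J^{1/2}$. It remains to show that $J\to0$.

Suppose first that $\eps|\tau|\le|\varpi|/4$. If $|\zeta|\le|\varpi|/4$, then $|\operatorname{Im}H^{-1}|\ge|\varpi|/2$. Otherwise $\operatorname{Re}H^{-1}\ge\operatorname{Re}\zeta\ge|\zeta|^2\ge\varpi^2/16$. So $H$ is uniformly bounded in this range. Since $H(\tau)-H(0)\to0$ for each $\tau$, this part of $J$ tends to zero by dominated convergence.

For the other range we use the impulse response, which starts from $(\xi,\gamma)=(1/\eps,0)$. Its energy identity gives $\nu\int_0^\infty|\xi|^2dt\le1/(2\eps)$, so $\int|H|^2d\tau\le\pi/(\eps\nu)$. The remaining part of $J$ is therefore
\[
O\big(\eps^{7/4}(\eps\nu)^{-1}+\eps^{3/4}\big)=O(\nu^{3a/4-1})\to0.
\]
Since $|\widetilde H|\le|H|$, the same argument applies to $\Gamma-N^\nu Z$.
\end{proof}

\section{Markovian Dynamics of the Limit Equations}\label{sec:markov}

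We now fix $\lambda\ge0$ and classify the stationary solutions of \eqref{eq:lim}.

\begin{Thm}\label{thm:erg}
The semigroup $P_t$ has a unique invariant probability measure $\mu_\lambda$. It is carried by smooth functions, and $P_t(x,\cdot)\to\mu_\lambda$ weakly for every $x\in X$. Moreover,
\begin{equation}\label{eq:null}
\mu_\lambda(\{\tau=0\})=0\quad\text{for every nonzero continuous polynomial }\tau:X\to\RR.
\end{equation}
In particular $\Tay(N\theta)\ne0$ for $\mu_\lambda$-almost every $\theta$, and the measures $L_\lambda\mu_\lambda$, $\lambda\ge0$, are mutually singular.
\end{Thm}

The proof has two ingredients: a nondegeneracy property of the noise, and a coupling built on it.

\subsection*{Lie Bracket Computations}

\begin{Prop}\label{prop:dense}
For every $x\in X$ and $\mathbb W$-almost every $\omega$, the operator $D_\omega S(x,\omega):\mathcal H\to X$ has dense range.
\end{Prop}

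\begin{proof}
We follow the quadratic variation method of \cite{MP06,BM}. Fix a path $\omega$ with $(x,\omega)\in\mathcal O$ whose covariations along dyadic partitions are $\delta_{ij}t$. Let $J_{t,1}$ be the linearized flow, so that $D_\omega S\,h=\int_0^1J_{t,1}\sigma h'(t)\,dt$. Suppose that $\varphi\in X^*$ annihilates the range. Put $p_t=\varphi\circ J_{t,1}$, extend it to the complexification $X_{\mathbb C}$, and let
\[
\KK=\{e\in X_{\mathbb C}:p_t(e)=0\text{ for all }t\in[\tfrac12,1]\}.
\]
This subspace is closed, is invariant under conjugation, and contains the $\sigma_j$. As $p_1=\varphi$, it suffices to prove that $\KK=X_{\mathbb C}$.

For smooth $e\in\KK$, differentiation in $t$ gives
\begin{equation}\label{eq:br1}
p_t\big(\kappa\Delta e+D\Psi(\theta_t)e\big)=0.
\end{equation}
On $[\frac12,1]$ the function $\theta_t-\sigma\omega_t$ is $C^1$ with values in every $H^m$. So the left side of \eqref{eq:br1} is $f(t,\omega_t)$, where $f(t,w)$ is a polynomial in $w$ with $C^1$ coefficients. Its quadratic variation along dyadic partitions is $\int|\nabla_wf(t,\omega_t)|^2dt$. This is a pathwise identity and requires no adaptedness. It follows that $p_t(D^2\Psi(\theta_t)[e,e'])=0$ for all $e'$ in the complex span of the $\sigma_j$. Explicitly, with $Q(e,e')=Me\cdot\nabla e'+Me'\cdot\nabla e$,
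\begin{equation}\label{eq:br2}
p_t\Big(Q(e,e')+2\lambda\big[G(e,e')\partial_2\theta_t+G(e,\theta_t)\partial_2e'+G(e',\theta_t)\partial_2e\big]\Big)=0.
\end{equation}

For $k\in\ZZ^2$ and $n\ge0$ let $e_{k,n}=e^{i(k_1x_1+k_2x_2)}\sin nx_3$. Let the \emph{column} $C_k$ be the closed span of the $e_{k,n}$ with $n\ge1$, and let the \emph{row} $R_l$ be the closed span of the columns with $k_2=l$. With $\rho=k_1^2+k_2^2+n^2$ and $D=n^2\rho+k_2^4$, formula \eqref{eq:M} reads
\[
M(k,n)=D^{-1}\big(-nk_2(k_1k_2+\rho),\ n(k_1\rho-k_2^3),\ k_2^2(k_1^2+k_2^2)\big).
\]
Write $M_h=(M_1,M_2)$. Then
\[
Me_{k,n}=e^{i(k_1x_1+k_2x_2)}\big(-iM_h(k,n)\cos nx_3,\ M_3(k,n)\sin nx_3\big),
\]
and therefore
\begin{equation}\label{eq:Q}
\begin{gathered}
2Q(e_{k,n},e_{j,1})=(\beta_n+\alpha_n)e_{k+j,n+1}+(\beta_n-\alpha_n)e_{k+j,n-1},\\
\alpha_n=j\cdot M_h(k,n)+nM_3(j,1),\qquad\beta_n=k\cdot M_h(j,1)+M_3(k,n).
\end{gathered}
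\end{equation}
By \eqref{eq:modes} we may take $e'=e_{j,1}$ with $j=(j_1,0)$, $|j_1|\le2$, or with $j=(0,\pm1)$.

\emph{Step 1: columns.} If $j=(j_1,0)$, then $Ne_{j,1}=0$ and $\partial_2e_{j,1}=0$. So the square bracket in \eqref{eq:br2} vanishes, and $Q(e,e_{j,1})\in\KK$ for smooth $e\in\KK$. Also $M(j,1)=(0,j_1,0)$. Take $j=0$ and $k_2\ne0$, so that $\alpha_n=0<\beta_n$. Then $e_{k,n}\in\KK$ implies $e_{k,n+1}+e_{k,n-1}\in\KK$. In particular, $e_{k,1}\in\KK$ implies $C_k\subset\KK$. This leads to a rule:
\begin{itemize}
\item[($*$)] If $k_2+j_2\ne0$, if $Q(e_{k,n},e_{j,1})\in\KK$ for $n=1,2$, and if $\alpha_1+\beta_1\ne0$ and $\alpha_2\ne0$, then $C_{k+j}\subset\KK$.
\end{itemize}
Indeed, $n=1$ gives $e_{k+j,2}\in\KK$, hence $e_{k+j,3}+e_{k+j,1}\in\KK$. Then $n=2$ gives $e_{k+j,3}-e_{k+j,1}\in\KK$.

\emph{Step 2: rows.} Let $C_k\subset\KK$ with $k_2\ge1$, and let $j=(j_1,0)$ with $j_1\ne0$. Then $\alpha_2=j_1M_1(k,2)\ne0$, because $|k_1k_2|<\rho$. Moreover
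\[
\alpha_1+\beta_1=k_2^2D^{-1}\big[k_1^2+k_2^2+j_1(k_2^3-k_1)\big].
\]
This is positive for $j_1=1$, and it cannot vanish for both $j_1=-1$ and $j_1=-2$. By ($*$) we can always increase $k_1$ by one, and decrease it by one or two. So a row $R_l$ with $l\ge1$ lies in $\KK$ as soon as one of its columns does. In particular $R_1\subset\KK$.

\emph{Step 3: from one row to the next.} Suppose that $R_l\subset\KK$ with $l\ge1$. Take $e=e_{k,n}$ with $k_2=l$, and $j=(0,1)$. The average defining $G(e,e_{j,1})$ vanishes. The other two terms in the square bracket of \eqref{eq:br2} lie in $R_1$ and $R_l$. Thus $Q(e,e_{j,1})\in\KK$. Now $M(j,1)=\frac13(-2,-1,1)$, and as $k_1\to\infty$,
\[
\alpha_1+\beta_1=k_1/3+O(1),\qquad\alpha_2=k_1/2+O(1).
\]
Rule ($*$) and Step 2 give $R_{l+1}\subset\KK$. By induction and conjugation, $\KK$ contains every function with zero mean in $x_2$.

\emph{Step 4: the row $R_0$.} If $f\in R_0$ is smooth, then $Nf=0$ and $Mf$ is parallel to $e_2$. Also $M_1\theta$ and $M_3\theta$ have zero mean in $x_2$. Hence $D\Psi(\theta_t)f$ has zero mean in $x_2$. By \eqref{eq:br1}, $f\in\KK\cap R_0$ implies $\Delta f\in\KK$.

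Take $e=e_{k,n}$ with $k=(k_1,1)$, $k_1\le0$, $n\ge2$, and take $j=(0,-1)$. The square bracket in \eqref{eq:br2} has zero mean in $x_2$, so the function \eqref{eq:Q} lies in $\KK\cap R_0$. Its two terms belong to different eigenvalues of $\Delta$, so each lies in $\KK$. Since $M(j,1)=\frac13(2,1,1)$,
\[
\beta_n-\alpha_n=(1-n)\Big(\frac13+\frac1D\Big)+k_1\Big(\frac23+\frac{n\rho+k_1}{D}\Big)<0.
\]
Therefore $e_{(k_1,0),n-1}\in\KK$. Conjugation covers $k_1>0$, and $\KK=X_{\mathbb C}$.
\end{proof}

\subsection*{Coupling Near the Origin}

Let $\mathfrak W$ be the Wasserstein distance for the metric $\min(1,\|x-y\|_X)$.

\begin{Lem}\label{lem:couple}
$\sup_{n\in\mathbb N}\mathfrak W\big(P_n(0,\cdot),P_n(y,\cdot)\big)\to0$ as $y\to0$ in $X$.
\end{Lem}

\begin{proof}
\emph{Step 1: controls.} Suppose that $D_\omega S$ has dense range at a point of $\mathcal O$. As $D_xS$ is compact, there is a finite rank operator $E:X\to\mathcal H$ with $\|D_xS+D_\omega S\,E\|<e^{-3}$ at that point. Since $S$ is $C^1$, there are $r>0$ and an open neighbourhood $O$ of the point such that
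\begin{equation}\label{eq:contr}
\|S(x+z,\omega+Ez)-S(x,\omega)\|_X\le e^{-3}\|z\|_X\qquad\text{for }(x,\omega)\in O,\ \|z\|_X\le r.
\end{equation}
By separability, countably many of these neighbourhoods $O_1,O_2,\dots$ cover all such points. Let $E_i,r_i$ be the corresponding data, and set $E_0=0$. For an integer $m$ define
\[
\phi_i=\min\big(1,m\operatorname{dist}(\cdot,O_i^c)\big),\qquad\chi_i=\phi_i\prod_{1\le j<i}(1-\phi_j)\quad(1\le i\le m),\qquad\chi_0=\prod_{1\le j\le m}(1-\phi_j).
\]
The $\chi_i$ form a Lipschitz partition of unity on $X\times\mathcal C$, and $\chi_i$ vanishes outside $O_i$ for $i\ge1$. By Proposition \ref{prop:dense}, the continuous functions $x\mapsto\int\chi_0(x,\omega)\,d\mathbb W$ decrease to zero as $m\to\infty$. Let $K$ be a closed ball of $H^4\cap X$, which is compact in $X$, and let $\eta>0$. By Dini's theorem we can fix $m$ so that
\begin{equation}\label{eq:dini}
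\int\chi_0(x,\omega)\,d\mathbb W\le\eta\qquad\text{for }x\in K.
\end{equation}
Put $r_0=\min(1,r_1,\dots,r_m)$.

\emph{Step 2: one step.} Given $x$ and $z$, sample $\omega$ from $\mathbb W$ and then an index $i$ with probability $\chi_i(x,\omega)$. Put $h_i=E_iz$, and let $\Pi_h$ be the Cameron--Martin density of the shift by $h$. The law of $\omega+h_i$ has density $\sum_i\chi_i(x,\omega-h_i)\Pi_{h_i}(\omega)$ with respect to $\mathbb W$. The $\chi_i$ are Lipschitz and $\|\Pi_h-1\|_{L^1(\mathbb W)}\lesssim\|h\|_{\mathcal H}$. So this law is within $C_m\|z\|_X$ of $\mathbb W$ in total variation. By maximal coupling we can sample $\omega'$ with law $\mathbb W$ such that
\begin{equation}\label{eq:fail}
\mathbb P(\omega'\ne\omega+E_iz)\le C_m\|z\|_X.
\end{equation}

\emph{Step 3: iteration.} Start from $\theta_0=0$ and $\theta'_0=y$. At time $k$ apply Step 2 with $x=\theta_k$ and $z=z_k:=\theta'_k-\theta_k$, and set
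\[
\theta_{k+1}=S(\theta_k,\omega_k),\qquad\theta'_{k+1}=S(\theta'_k,\omega'_k).
\]
Both sequences are Markov chains with kernel $P_1$, and the law of $(\theta_k,\omega_k,i_k)_{k\ge0}$ does not depend on $y$. Let
\[
Y_k=Y(\theta_k,\omega_k),\qquad\ell_k=-3+(Y_k+3)\mathbf 1_{\{i_k=0\}}.
\]
If $\omega_k'=\omega_k+E_{i_k}z_k$ and $\|z_k\|_X\le\min(r_0,e^{-Y_k})$, then \eqref{eq:lip} and \eqref{eq:contr} give $\|z_{k+1}\|_X\le e^{\ell_k}\|z_k\|_X$.

By \eqref{eq:ces}, the upper Ces\`aro limit of $(Y_k+3)^2$ is at most a constant $C_*$, which does not depend on $K$ or $\eta$. By \eqref{eq:dini} and the martingale strong law, the upper frequency of $\{i_k=0\}$ is at most $\eta$ plus that of $\{\theta_k\notin K\}$. Using \eqref{eq:ces} again, choose $K$ large and $\eta$ small so that this sum is less than $1/C_*$. The Cauchy--Schwarz inequality gives $\limsup\frac1n\sum_{k<n}\ell_k<-2$ almost surely. Also $Y_n^2=O(n)$. Thus the event
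\[
\Omega_L=\Big\{\sum_{k<n}\ell_k\le L-2n\ \text{ and }\ Y_n\le L+n\ \text{ for all }n\ge0\Big\}
\]
has probability tending to one as $L\to\infty$, uniformly in $y$.

Let $\|y\|_X\le r_0e^{-2L}$. On $\Omega_L$, induction gives $\|z_n\|_X\le e^{L-2n}\|y\|_X$ up to and including the first $n$ with $\omega'_n\ne\omega_n+E_{i_n}z_n$. By \eqref{eq:fail}, the probability that $\Omega_L$ occurs and such an $n$ exists is at most $C_m\sum_ne^{L-2n}\|y\|_X$. The supremum in the lemma is therefore at most $\mathbb P(\Omega_L^c)+Ce^L\|y\|_X$. Let $y\to0$ and then $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:erg}]
Let $B_r$ be the open ball of radius $r$ about zero in $X$, and let $K$ be a closed ball of $H^4\cap X$. Without noise, $\|\theta\|_{100}$ does not increase and $\|\theta\|$ decays exponentially. By Lemma \ref{lem:smooth} and interpolation, unforced solutions tend to zero in $X$, uniformly for data in $K$. Solutions depend continuously on the noise, and small paths have positive probability. So there is $n_0$ with $P_{n_0}(x,B_r)>0$ on $K$. This function of $x$ is lower semicontinuous, hence bounded below on $K$.

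Run two independent solutions from any $x,y\in X$. For $K$ large, \eqref{eq:ces} shows that the pair visits $K\times K$ at infinitely many integer times. It therefore enters $B_r\times B_r$ almost surely. The strong Markov property gives
\[
\limsup_{n\to\infty}\mathfrak W\big(P_n(x,\cdot),P_n(y,\cdot)\big)\le2\sup_{z\in B_r}\sup_n\mathfrak W\big(P_n(0,\cdot),P_n(z,\cdot)\big).
\]
By Lemma \ref{lem:couple}, the left side is zero. This proves uniqueness and convergence along integer times. Convergence for real times follows because $(x,t)\mapsto P_t\phi(x)$ is continuous on $X\times[0,1]$ for $\phi\in C_b(X)$. Smoothness follows from Proposition \ref{prop:wp}(ii).

For \eqref{eq:null}, we show by induction on the degree that $\tau(S(x,\omega))\ne0$ almost surely, for each $x$. If $\tau$ is not constant, choose $e$ such that $D\tau(\cdot)e$ is a nonzero polynomial. By induction, $D\tau(S(x,\omega))\ne0$ almost surely. By Proposition \ref{prop:dense}, almost surely $\partial_h(\tau\circ S)\ne0$ for some $h$ in a fixed countable dense subset of $\mathcal H$. For each $h$, the set $\{\tau\circ S=0,\ \partial_h(\tau\circ S)\ne0\}$ meets every line parallel to $h$ in a countable set, so it is $\mathbb W$-null. This completes the induction, and invariance gives \eqref{eq:null}.

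To apply this to the magnetic stress, take
\[
\theta^{(m)}=\cos x_2\sin x_3+\cos(mx_1+x_2)\sin x_3.
\]
Direct computation gives
\begin{equation}\label{eq:ex}
\Tay(M\theta^{(m)})=-\frac{mc_m}4\sin mx_1,\qquad\Tay(N\theta^{(m)})=-\frac{mc_m}{8(m^2+2)}\sin mx_1,
\end{equation}
where $c_m=M_1(0,1,1)M_2(m,1,1)+M_2(0,1,1)M_1(m,1,1)=-\frac23m+O(1)$. So some Fourier coefficient of $\Tay(N\theta)$ is a nonzero polynomial, and $G(\theta)\ne0$ almost surely. Finally, $L_\lambda\mu_\lambda$ is carried by $\{\overline{U_2}=\lambda G(\Th),\ G(\Th)\ne0\}$, and these sets are disjoint for different $\lambda$.
\end{proof}

\section{Convergence of Stationary States}\label{sec:conv}

Let $\theta^\lambda$ be the solution of \eqref{eq:lim} with initial law $\mu_\lambda$, and let $\mathcal X=L^2\times H^1\times H^1$. The following is our main result.

\begin{Thm}\label{thm:main}
Assume \eqref{eq:H}, and let $(U_n,B_n,\Th_n)$ be any stationary Leray solutions of \eqref{eq:U}--\eqref{eq:T} with parameters $(\eps_n,\delta_n,\nu_n)$. Then
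\[
(U_n,B_n,\Th_n)\to L_\lambda\theta^\lambda\quad\text{in law in }L^2_{loc}([0,\infty);\mathcal X).
\]
Consequently, for every bounded continuous $\phi:\mathcal X\to\RR$,
\begin{equation}\label{eq:obs}
\E\,\phi\big(U_n(0),B_n(0),\Th_n(0)\big)\to\int\phi(L_\lambda\theta)\,d\mu_\lambda(\theta).
\end{equation}
\end{Thm}

\begin{proof}
By Theorem \ref{thm:slave}, \eqref{eq:m1} and Lemma \ref{lem:mom}, $U_n$ is bounded in probability in $L^2(0,T;L^2)$ for each $T$. Hence $\Th_n-\sigma W_n$ is bounded in probability in $H^1W^{-1,3/2}\cap L^2H^1\cap L^\infty L^{100}$. The laws of $(\Th_n,W_n)$ are therefore tight in
\[
\big(L^2_{loc}L^2\cap C([0,\infty);H^{-3})\big)\times C([0,\infty);\RR^d).
\]
Take any subsequence. By Skorokhod's theorem we may assume, along a further subsequence and on another probability space, that $(\Th_n,W_n)\to(\theta,W)$ almost surely. The process $\theta$ is stationary, and the increments of the Wiener process $W$ after time $s$ are independent of $(\theta,W)|_{[0,s]}$.

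By Theorem \ref{thm:slave}, for smooth $e$ and $t>0$,
\[
\langle\Th_n(t)-\Th_n(0)-\sigma W_n(t),e\rangle-\int_0^t\Big(\kappa\langle\Th_n,\Delta e\rangle+\big\langle\big(M^{\nu_n}\Th_n+\lambda G(\Th_n)e_2\big)\Th_n,\nabla e\big\rangle\Big)ds\to0
\]
in probability. This expression depends only on $(\Th_n,W_n)$. After a further extraction it converges almost surely, for countable dense sets of $e$ and $t$. By Fatou's lemma, for each $T$ almost every sample has a subsequence bounded in $L^2H^1\cap L^\infty L^{100}$. Along it, $M^{\nu_n}\Th_n\rightharpoonup M\theta$ and $G(\Th_n)\to G(\theta)$ in $L^2L^2$, while $\Th_n\to\theta$ strongly. So $\theta$ is a weak solution of \eqref{eq:lim} in the class of Lemma \ref{lem:smooth}.

By that lemma, $\theta$ is smooth for $t>0$. From any time $s>0$ it thus agrees with the solution of Proposition \ref{prop:wp}. The law of $\theta(s)$ is invariant for $P_t$, so it equals $\mu_\lambda$ by Theorem \ref{thm:erg}. Hence $\theta$ has the law of $\theta^\lambda$.

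Next we strengthen the convergence. We know that $\Th_n\rightharpoonup\theta$ in $L^2(\Omega\times(0,T);H^1)$. The stationary balance \eqref{eq:bal} holds for both equations, so $\E\|\nabla\Th_n\|^2=\E\|\nabla\theta\|^2$, and the convergence is strong. By \eqref{eq:m1} and the pointwise convergence of the symbols,
\[
\big(M^{\nu_n}\Th_n+\lambda G(\Th_n)e_2,\ N^{\nu_n}\Th_n,\ \Th_n\big)\to L_\lambda\theta\quad\text{in }L^2(0,T;\mathcal X),\text{ in probability}.
\]
Together with Theorem \ref{thm:slave}, this proves convergence in law along the subsequence. The limit does not depend on the subsequence, so the whole sequence converges. For \eqref{eq:obs}, apply this to the bounded continuous functional $\int_0^1\phi\,dt$ and use stationarity.
\end{proof}

The condition on $\delta$ in \eqref{eq:H} is sharp, and some condition on $\eps$ is unavoidable.

\begin{Thm}\label{thm:nec}
Let $(U_n,B_n,\Th_n)$ be stationary Leray solutions with arbitrary positive parameters. If they converge in law in $L^2_{loc}L^2$ to $L_\lambda\theta^\lambda$, then $\eps_n/\nu_n\to0$ and $\delta_n/\nu_n\to\lambda$.
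\end{Thm}

\begin{proof}
Let $(\alpha,\beta,\gamma)$ be a limit point of $(\eps_n,\delta_n,\nu_n)/(\eps_n+\delta_n+\nu_n)$. We must show that $\alpha=0$ and $\beta=\gamma\lambda$. Tested against smooth functions of $(t,x_1)$, each term of \eqref{eq:zonal} is continuous on $L^2_{loc}L^2$. So we may divide by $\eps_n+\delta_n+\nu_n$ and pass to the limit. With $\theta=\theta^\lambda$, and since $\Tay(v_\lambda(\theta))=\Tay(M\theta)$, we find almost surely
\begin{equation}\label{eq:nec}
\alpha\lambda\,\partial_tG(\theta)+\alpha\Tay(M\theta)=(\beta-\gamma\lambda)\Tay(N\theta).
\end{equation}

Suppose that $\alpha\lambda\ne0$. Then $\langle G(\theta_t),\cos mx_1\rangle$ and $\langle G(\theta_t),\sin mx_1\rangle$ are $C^1$ in time and have zero quadratic variation. By It\^o's formula, $G(\theta,\sigma_j)=0$ for $\mu_\lambda$-almost every $\theta$ and every $j$. But \eqref{eq:ex} shows that the linear map $G(\cdot,\cos x_2\sin x_3)$ is not zero. This contradicts \eqref{eq:null}.

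Hence $\alpha\lambda=0$. By \eqref{eq:null}, the identity \eqref{eq:nec} then holds for all $\theta\in X$. Inserting \eqref{eq:ex} gives $2\alpha(m^2+2)=\beta-\gamma\lambda$ for all large $m$. So $\alpha=0$ and $\beta=\gamma\lambda$.
\end{proof}

When the magnetic stress dominates, the solutions approach Taylor's constraint, which has probability zero in each of the states above.

\begin{Thm}\label{thm:taylor}
Every stationary Leray solution with $\eps,\delta>0$ and $0<\nu\le1$ satisfies
\begin{equation}\label{eq:tay}
\E\Big\|\partial_1^{-1}\int_0^t\Tay(B)\,ds\Big\|_{1}\le C(1+t)\,\frac{\nu^{2/5}+\eps\nu^{-6/5}}{\delta},\qquad t\ge0.
\end{equation}
Moreover, if $\delta_n/(\eps_n+\nu_n)\to\infty$, then every limit in law of stationary Leray solutions in $L^2_{loc}L^2$ satisfies $\Tay(B)=0$ almost surely.
\end{Thm}

\begin{proof}
Integrate \eqref{eq:zonal} in time and apply $\partial_1^{-1}$. By stationarity, $\delta$ times the left side of \eqref{eq:tay} is at most
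\[
C\eps\,\E\|U\|+Ct\big(\eps\,\E\|U\|^2+\nu\,\E\|\nabla U\|\big).
\]
Lemma \ref{lem:diss} gives $\E\|\nabla U\|^2\lesssim\nu^{-6/5}$, and \eqref{eq:tay} follows. For the last assertion, divide \eqref{eq:zonal} by $\delta_n$ and pass to the limit as in the previous proof.
\end{proof}

\appendix
\section{Moment and Smoothing Bounds}

The first lemma is standard; compare \cite{FFGR,FGRW}. Its constants do not depend on the drift.

\begin{Lem}\label{lem:mom}
Let $U\in L^2_{loc}H^1$ be adapted and divergence free. Let $\Th\in C([0,\infty);L^2)\cap L^2_{loc}H^1\cap L^\infty_{loc}L^3$ be an adapted solution of \eqref{eq:T}, odd in $x_3$. For even $q\ge2$ and $p\ge q$,
\begin{gather*}
\E\big(\|\Th(t)\|_q^p\,\big|\,\mathcal F_0\big)\le e^{-ct}\|\Th(0)\|_q^p+C,\\
\E\big(\|\Th\|^p_{L^\infty(0,T;L^q)}+\|\Th\|^p_{L^2(0,T;H^1)}\,\big|\,\mathcal F_0\big)\le C_T\big(1+\|\Th(0)\|_q^p\big).
\end{gather*}
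The second bound also holds for solutions defined up to a stopping time. If $\Th$ is stationary and $\E\|\Th(0)\|_q^p<\infty$, then $\E\|\Th(0)\|_q^p\le C$ and
\begin{equation}\label{eq:bal}
2\kappa\,\E\|\nabla\Th\|^2=\sum_j\|\sigma_j\|^2.
\end{equation}
\end{Lem}

\begin{proof}
Since $U\Th\in L^2_{loc}L^2$, It\^o's formula applies to $\int f(\Th)\,dx$ when $f''$ is bounded and continuous, and the transport term vanishes. Approximating $f(y)=y^q$, we get
\[
d\|\Th\|_q^q+\kappa q(q-1)\|\Th^{q/2-1}\nabla\Th\|^2dt=\frac{q(q-1)}2\sum_j\|\Th^{q/2-1}\sigma_j\|^2dt+q\langle\Th^{q-1},\sigma\,dW\rangle.
\]
Because $\Th$ vanishes on $\{x_3=0\}$, Poincar\'e's inequality bounds the dissipation below by $c\|\Th\|_q^q$. The It\^o correction is at most $C\|\Th\|_q^{q-2}$, and the martingale coefficient is at most $C\|\Th\|_q^{q-1}$. Apply It\^o's formula to the power $p/q$, followed by the Young and Burkholder--Davis--Gundy inequalities. The case $q=2$ gives the $L^2H^1$ bound and \eqref{eq:bal}.
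\end{proof}

The next bound uses a boundary layer test function, as in the background method \cite{DC}.

\begin{Lem}\label{lem:diss}
Every stationary Leray solution satisfies $\mathcal D:=\E\big(\nu\|\nabla U\|^2+\|\nabla B\|^2\big)\le C\nu^{-1/5}$.
\end{Lem}

\begin{proof}
By \eqref{eq:leray} and stationarity, $\mathcal D\le\E\langle\Th,U_3\rangle<\infty$. For $0<h\le1$ let $\Sigma=\{\pi-h<|x_3|\le\pi\}$. Test \eqref{eq:T} with the odd periodic function $\psi(x_3)$ given by $\psi'=1-(\pi/h)\mathbf 1_\Sigma$, and take expectations. This gives
\[
\E\langle\Th,U_3\rangle=\frac\pi h\,\E\int_\Sigma\big(U_3\Th-\kappa\partial_3\Th\big)dx.
\]
Both $U_3$ and $\Th$ vanish on $\{x_3=\pi\}$. Poincar\'e's inequality in $\Sigma$ and \eqref{eq:bal} yield
\[
\mathcal D\lesssim h\,\E\big(\|\nabla U\|\|\nabla\Th\|\big)+h^{-1/2}\,\E\|\nabla\Th\|\lesssim h(\mathcal D/\nu)^{1/2}+h^{-1/2}.
\]
Take $h=\nu^{2/5}$.
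\end{proof}

The last lemma is deterministic. We need it for weak solutions, and with polynomial dependence on the norms.

\begin{Lem}\label{lem:smooth}
Let $\omega$ be a continuous path on $[0,T]$. Let $\theta\in L^\infty L^{100}\cap L^2H^1$ be a weakly continuous weak solution of \eqref{eq:lim} with $W=\omega$, odd in $x_3$. Put
\[
\Phi=1+\|\theta\|_{L^\infty L^{100}}+\|\theta\|_{L^2H^1}+\sup_{[0,T]}|\omega-\omega(0)|.
\]
For every $m$ and $0<t_0\le T\le T_0$, we have $\sup_{[t_0,T]}\|\theta\|_{H^m}\le C\Phi^p$, where $p=p(m)$ and $C=C(m,t_0,T_0)$.
\end{Lem}

\begin{proof}
Call a function \emph{controlled} in a space-time norm if that norm on $(s,T)$ is at most $C_s\Phi^p$ for every $s>0$, with a fixed $p$. Write $v=v_\lambda(\theta)$, and let $Q_\alpha$ be the space-time Lebesgue space with exponent $1/\alpha$. From any time $s$,
\begin{equation}\label{eq:duh}
\theta=h_s-\mathcal G\dv(v\theta),\qquad\mathcal Gf(t)=\int_s^te^{\kappa(t-r)\Delta}f(r)\,dr.
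\end{equation}
Here $h_s$ is the sum of the free evolution of $\theta(s)$ and the convolution with $\sigma\,d\omega$. Away from $t=s$, each Sobolev norm of $h_s$ is $O(\Phi)$. We use two classical facts. By maximal regularity, $\Lambda^2\mathcal G$ is bounded on $Q_\alpha$ for $0<\alpha<1$. By heat kernel bounds and Young's inequality, $\Lambda^{2-\gamma}\mathcal G$ maps $Q_\alpha$ to $Q_\beta$ if $0<\gamma\le2$ and $0\le\alpha-\beta<\gamma/5$.

Let $\tau=1/100$, and suppose that $\nabla\theta$ is controlled in $Q_\alpha$, where $15\tau\le\alpha\le1/2$. By \eqref{eq:m1} and $\|G(\theta)\|_\infty\lesssim\Phi^2$, the product $v\theta$ is controlled in $Q_{\alpha+\tau}$. The first component is better. Indeed $v_1=M_1\theta$, and \eqref{eq:m2} and interpolation give
\[
\|v_1\|_{2/(\alpha+\tau)}\lesssim\|\Lambda^{1/2}\theta\|_{2/(\alpha+\tau)}\lesssim\|\nabla\theta\|_{1/\alpha}^{1/2}\|\theta\|_{100}^{1/2}.
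\]
So $v_1\theta$ is controlled in $Q_{(\alpha+3\tau)/2}$, which is contained in $Q_{\alpha-6\tau}$. Now apply $M$ to \eqref{eq:duh}:
\[
M\theta=Mh_s-\mathcal GM\partial_1(v_1\theta)-\mathcal GM\partial_2(v_2\theta)-\mathcal GM\partial_3(v_3\theta).
\]
By Lemma \ref{lem:mult}, the operators $M\partial_1$, $M\partial_2$ and $M\partial_3$ have orders $2$, $3/2$ and $1$ in every $L^p$. Maximal regularity controls the $v_1$ term in $Q_{\alpha-6\tau}$. The other two terms gain at least half a derivative, and $7\tau<1/10$, so they are controlled in $Q_{\alpha-6\tau}$ as well. Hence $v\theta$ is controlled in $Q_{\alpha-5\tau}$. By \eqref{eq:duh} and maximal regularity, so is $\nabla\theta$.

Starting from $\alpha=1/2$, eight such steps control $\nabla\theta$ in $Q_{1/10}$. Then $v\cdot\nabla\theta$ is controlled in $Q_{1/5}$, and \eqref{eq:duh} controls $\nabla\theta$ in $Q_{1/20}$. Thus $v\cdot\nabla\theta$ is controlled in $Q_{1/10}$, and $\theta$ is controlled in $L^\infty H^{7/4,10}$, where $H^{r,10}$ is the Bessel potential space. For $r\ge7/4$ the space $H^{r-1,10}$ is an algebra. So control of $\theta$ in $L^\infty H^{r,10}$ gives control of $v\cdot\nabla\theta$ in $L^\infty H^{r-1,10}$, and hence of $\theta$ in $L^\infty H^{r+1/2,10}$. Finitely many steps complete the proof.
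\end{proof}

\end{document}
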